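# Bousfield's splitting conjecture for the unstable Adams spectral sequences of SO and U is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filter the mod 2 cohomology of $\mathbb{RP}^\infty$ or $\Sigma\mathbb{CP}^\infty$ by the number of ones in the binary expansion of the degree. Bousfield conjectured that the unstable Ext groups of these modules, which are the $E_2$-terms of the unstable Adams spectral sequences of $SO$ and $U$, are the direct sums of the unstable Ext groups of the filtration quotients. We disprove the conjecture in both cases, and also its analogue for $Sp$. It fails infinitely often in every homological degree $s\ge 7$, and the discrepancy is unbounded. Every class killed by $h_0$ in the cohomology of the Steenrod algebra produces an infinite family of counterexamples.

## 1. Introduction

Let $\mathbb F=\mathbb F_2$, let $\mathcal A$ be the mod 2 Steenrod algebra, and let $\mathcal U$ be the category of unstable $\mathcal A$-modules. Write $S^a$ for the module $\mathbb F$ in degree $a\in\mathbb Z$, and put $\operatorname{Ext}^{s,t}_{\mathcal U}(M)=\operatorname{Ext}^s_{\mathcal U}(M,S^t)$.

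Let $H=H^*\mathbb{RP}^\infty=\mathbb F[x]$ and $P=xH$. For $b=0,1,2$, let $X_b$ be the quotient of $P$ with basis the $x^m$ such that $m\equiv-1\pmod{2^b}$. Thus
$$X_0=\tilde H^*\mathbb{RP}^\infty,\qquad X_1\cong\tilde H^*\Sigma\mathbb{CP}^\infty_+,\qquad X_2\cong\tilde H^*\Sigma^3\mathbb{HP}^\infty_+ .$$
The cohomology rings of $SO$, $U$ and $Sp$ are the free unstable algebras on these modules. So the groups $\operatorname{Ext}^{s,t}_{\mathcal U}(X_b)$ are the $E_2$-terms of their unstable Adams spectral sequences [BC].

Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. For $X=X_b$, the $x^m$ with $\alpha(m)\le k$ span a submodule $M_kX$. Put $\operatorname{gr}_kX=M_kX/M_{k-1}X$.

**Conjecture** (Bousfield; see [BD], [L]). *For $X=X_0$ and $X=X_1$, and all $s,t$,*
$$\operatorname{Ext}^{s,t}_{\mathcal U}(X)\;\cong\;\bigoplus_k\operatorname{Ext}^{s,t}_{\mathcal U}(\operatorname{gr}_kX).\tag{1}$$

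The disjoint basepoint in $X_1$ is immaterial, since it contributes the same summand to both sides.

### Previous work

Bousfield and Davis [BD] published the conjecture in 1992, together with algebraic spectral sequences conjectured to agree with the unstable Adams spectral sequences of $SO$ and $U$. Lesh [L], following a suggestion of Mahowald, developed a related conjectural description of these spectral sequences.

Pengelley and Williams [PW, Theorems 6.2 and 6.5] found a minimal presentation of $P$. Its generators and relations correspond exactly to those of the cyclic modules $\operatorname{gr}_kP$, which gives (1) for $X_0$ and $s\le1$. Their main theorem is the corresponding minimal presentation of the unstable algebra $H^*BO$, whose module of indecomposables is $\Sigma H$. The conjecture asserts that their pattern continues through all higher syzygies. To my knowledge it has remained open for both $X_0$ and $X_1$.

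### Results

Put
$$Z^{s,t}=\ker\big(h_0:\operatorname{Ext}^{s,t}_{\mathcal A}(\mathbb F,\mathbb F)\to\operatorname{Ext}^{s+1,t+1}_{\mathcal A}(\mathbb F,\mathbb F)\big).$$

**Theorem A.** *Let $X$ be $X_0$, $X_1$ or $X_2$, and fix $s,t$. For all sufficiently large $n$, with $T=2^n+t-2$, the connecting homomorphism*
$$d:\operatorname{Ext}_{\mathcal U}^{s+6,T}(\operatorname{gr}_{n-2}X)\longrightarrow\operatorname{Ext}_{\mathcal U}^{s+7,T}(\operatorname{gr}_{n-1}X)$$
*has rank at least $\dim Z^{s,t}$. Consequently, for $\sigma=s+6$ and for $\sigma=s+7$,*
$$\dim\operatorname{Ext}^{\sigma,T}_{\mathcal U}(X)\;\le\;\sum_k\dim\operatorname{Ext}^{\sigma,T}_{\mathcal U}(\operatorname{gr}_kX)\;-\;\dim Z^{s,t}.$$

**Corollary B.** *For each of $X_0,X_1,X_2$:*

1. *The splitting (1) fails in bidegrees $(7,2^n)$ and $(8,2^n)$ for all large $n$.*
2. *For every $s\ge7$, it fails for infinitely many $t$.*
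3. *The difference between the dimensions of its two sides is unbounded.*

In particular, no spectral sequence whose $E_2$-term is the right side of (1) agrees at $E_2$ with the unstable Adams spectral sequence.

The proof uses no machine computation. It gives no explicit bound for "sufficiently large", and I do not claim that $7$ is the first homological degree in which (1) fails.

### Method

Poincaré duality in $\mathbb{RP}^{2^n-1}$ exchanges $\alpha=k$ with $\alpha=n-k$. Below degree $2^n$, the extension linking $\operatorname{gr}_{n-2}$ and $\operatorname{gr}_{n-1}$ is therefore dual to the extension $\beta$ linking $\operatorname{gr}_1$ and $\operatorname{gr}_2$.

Sections 3 and 4 use the Mac Lane cohomology of $\mathbb F_2$ to construct nonzero Yoneda products with $\beta$ in the category of all $\mathcal A$-modules. Duality does not preserve instability in general. Section 5 finds representatives for the factors whose duals are nevertheless unstable.

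The link between Mac Lane cohomology and the injective resolution of $F(1)$, which underlies Section 4, was developed by Nguyen The Cuong [N]. Section 3 is in the spirit of the vanishing theorem of Gaudens and Schwartz [GS]. The construction in Section 5 was suggested by the treatment of the Singer functor in [LZ].

## 2. Conventions and quoted results

All maps preserve degree. For complexes, $\operatorname{Ext}^j(Y,Y')$ means the group of morphisms $Y\to Y'[j]$ in the derived category. Yoneda products are written as compositions. A class in $\operatorname{Ext}_{\mathcal U}$ and its image in $\operatorname{Ext}_{\mathcal A}$ have the same name. The submodule of $M$ in degrees $>c$ is $M_{>c}$.

Let $F(m)$ be the free unstable module on a class of degree $m$, and let $\Phi$ be the doubling functor. We identify
$$F:=F(1)=\langle x^{2^i}:i\ge0\rangle\subset P,\qquad \Phi^bF=\langle x^{2^i}:i\ge b\rangle\subset F.$$

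The first four facts below can be found in [S].

**(U1)** If $M,N\in\mathcal U$, $M$ vanishes in degrees $<c$, and $N$ vanishes in degrees $\ge c+j$, then $\operatorname{Ext}^j_{\mathcal U}(M,N)=0$. This follows from a minimal resolution of $M$.

**(U2)** The modules $P$ and $S^1$ are injective in $\mathcal U$; for $P$ this is due to Carlsson [C]. The group $\operatorname{Hom}_{\mathcal U}(M,S^1)$ is the dual of $M^1$.

**(U3)** Suspension $\Sigma:\mathcal U\to\mathcal U$ has a left adjoint $\Omega$, whose left derived functors $\Omega_j$ vanish for $j\ge2$. There is a natural exact sequence
$$0\to\Sigma\Omega_1M\to\Phi M\xrightarrow{\lambda}M\to\Sigma\Omega M\to0 .$$
Both $\Phi$ and $\lambda$ are compatible with tensor products. For $m\ge1$, $\lambda$ is injective for $F(m)$, and $\Omega F(m)=F(m-1)$.

Let $\mathcal F$ be the category of functors from finite-dimensional $\mathbb F$-vector spaces to $\mathbb F$-vector spaces. Let $\Gamma^m$ be the $m$-th divided power functor, and put $I=\Gamma^1$.

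**(F1)** [HLS] There is an exact symmetric monoidal functor $f:\mathcal U\to\mathcal F$ with a right adjoint $r$. It satisfies $fF(m)=\Gamma^m$, and it kills finite modules concentrated in positive degrees. In particular, the inclusions identify every $f(\Phi^bF)$ with $fF=I$.

**(F2)** (Pirashvili's lemma; see [FLS].) If $m,m'\ge1$, then $\operatorname{Ext}^*_{\mathcal F}(\Gamma^{m}\otimes\Gamma^{m'},I)=0$.

**(F3)** (Franjou–Lannes–Schwartz [FLS].) The group $\operatorname{Ext}^j_{\mathcal F}(\Gamma^m,I)\cong\operatorname{Ext}^j_{\mathcal F}(I,\operatorname{Sym}^m)$, for $j\geq 0$, is $\mathbb F$ if $m=2^h$ and $2^{h+1}$ divides $j$. Otherwise it is zero. As an algebra,
$$\operatorname{Ext}^*_{\mathcal F}(I,I)=\mathbb F[e_0,e_1,\dots]/(e_0^2,e_1^2,\dots),\qquad |e_i|=2^{i+1}.$$
The class $e_0$ is represented by $0\to I\to\operatorname{Sym}^2\to\Gamma^2\to I\to0$, where the middle map is the norm. The only product we need is $e_0e_1\ne0$.

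Finally, let $D_j$ be the left derived functors of destabilization, the left adjoint of the inclusion of $\mathcal U$ into all $\mathcal A$-modules.

**(D)** (Lannes–Zarati [LZ, Théorème 2.5].) For unstable $M$, one has $D_j(\Sigma^{1-j}M)\cong\Sigma R_jM$. The Singer construction $R_jM$ is an unstable module with a compatible action of the rank $j$ Dickson algebra, over which it is free of rank $\dim M$.

In particular $D_0\mathbb F=\mathbb F$, and for $j\geq1$ the module $D_j\mathbb F\cong\Sigma R_jS^{j-1}$ is finitely generated over the Dickson algebra.

## 3. A vanishing theorem

Let $L$ be the complex obtained by applying $r$ to an injective resolution of $I$. Since $f$ is exact, $L$ is a bounded below complex of injectives in $\mathcal U$, and
$$\operatorname{Ext}^*_{\mathcal U}(M,L)=\operatorname{Ext}^*_{\mathcal F}(fM,I)\qquad(M\in\mathcal U).\tag{2}$$

**Proposition 3.1.** *For every $k\ge0$, $\operatorname{Ext}^*_{\mathcal A}(S^{-k},L)=0$.*

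*Proof.* Call an unstable module $Y$, or a nonnegatively graded chain complex of unstable modules, *$k$-null* if $\operatorname{Ext}^*_{\mathcal U}(Y,\Sigma^kL)=0$. This property passes to direct sums and satisfies two-out-of-three in short exact sequences.

As $L$ is bounded below, the hyper-Ext spectral sequences converge. So a complex is $k$-null if all its terms are, or if all its homology modules are. For $k\ge1$, the derived adjunction between $\Omega$ and $\Sigma$ shows that a module $Y$ is $k$-null whenever $\Omega Y$ and $\Omega_1Y$ are $(k-1)$-null.

*Step 1. Finite modules are $k$-null for all $k$.*

If $Y$ is finite, then $fY$ is a sum of copies of $\Gamma^0$. So $Y$ is $0$-null by (2) and (F3). The modules $\Omega Y$ and $\Omega_1Y$ are again finite, and the claim follows by induction on $k$.

*Step 2. If $Y_1,Y_2\in\mathcal U$ vanish in degrees $\le k$, then $Y_1\otimes Y_2$ is $k$-null.*

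We use induction on $k$. After taking free resolutions, we may assume that $Y_i=F(m_i)$ with $m_i>k$. For $k=0$, apply (2) and (F2).

For $k\ge1$, factor $\lambda$ for $Y_1\otimes Y_2$ as the composite of the injections
$$\Phi Y_1\otimes\Phi Y_2\to\Phi Y_1\otimes Y_2\to Y_1\otimes Y_2.$$
This gives $\Omega_1(Y_1\otimes Y_2)=0$ and an exact sequence
$$0\to\Phi Y_1\otimes\Omega Y_2\to\Omega(Y_1\otimes Y_2)\to\Omega Y_1\otimes Y_2\to0 .$$
All the factors in the two outer terms vanish in degrees $\le k-1$. By induction the middle term is $(k-1)$-null, as required.

*Step 3. Each $D_j\mathbb F$ is $k$-null for all $k$.*

By Step 1 we may assume $j\geq 1$, and it suffices to treat $Y=(D_j\mathbb F)_{>k}$. Choose $N$ with $2^N>k$, and let $B$ be the subalgebra of $2^N$-th powers in the rank $j$ Dickson algebra. Then $B$ is a noetherian unstable algebra whose augmentation ideal $\bar B$ vanishes in degrees $\le k$. By (D), $Y$ is a finitely generated $B$-module.

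The bar complex
$$\cdots\to\bar B\otimes\bar B\otimes Y\to\bar B\otimes Y\to Y$$
is a complex in $\mathcal U$. Each of its homology modules $\operatorname{Tor}^B_i(\mathbb F,Y)$ is finite, so the complex is $k$-null by Step 1. Every term other than $Y$ is $k$-null by Step 2. Hence $Y$ is $k$-null.

*Step 4.* The spectral sequence
$$\operatorname{Ext}^i_{\mathcal U}(D_j\mathbb F,\Sigma^kL)\Longrightarrow\operatorname{Ext}^{i+j}_{\mathcal A}(\mathbb F,\Sigma^kL)=\operatorname{Ext}^{i+j}_{\mathcal A}(S^{-k},L)$$
has zero $E_2$-term by Step 3. ∎

## 4. Nonzero products in stable Ext

We first define three extensions $\beta$, $\gamma$ and $\partial$.

For $b=0,1,2$, let $N_b\subset H$ be spanned by the $x^m$ with $2^b\mid m$ and $\alpha(m)\in\{1,2\}$. There is an extension
$$\beta_b:\quad0\to\Phi^bF\to N_b\to\Lambda_b\to0,$$
where $\Lambda_b$ has as basis those $x^m$ with $2^b\mid m$ and $\alpha(m)=2$. These extensions are compatible with the inclusions $N_2\subset N_1\subset N_0$. Put $\Lambda=\Lambda_2$, and let
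$$\beta\in\operatorname{Ext}^1_{\mathcal U}(\Lambda,F)$$
be the pushout of $\beta_2$ along $\Phi^2F\subset F$.

The squares in $\operatorname{Sym}^2(\Phi^2F)$ form a copy of $\Phi^3F$. Multiplication $\operatorname{Sym}^2(\Phi^2F)\to N_2$ identifies the quotient by the squares with $\Lambda$. So $\beta$ is also the pushout of
$$0\to\Phi^3F\to\operatorname{Sym}^2(\Phi^2F)\to\Lambda\to0$$
along $\Phi^3F\subset F$.

Let $\Delta\subset\Phi^2F\otimes\Phi^2F$ be the submodule of symmetric tensors. The norm embeds $\Lambda$ in $\Delta$ by
$$x^{2^i+2^j}\mapsto x^{2^i}\otimes x^{2^j}+x^{2^j}\otimes x^{2^i}.$$
Multiplication in $H$ then gives an extension
$$\gamma:\quad0\to\Lambda\to\Delta\to\Phi^3F\to0 .$$
By (F1) and (F3),
$$f(\beta\gamma)=e_0.\tag{3}$$

Put $Q=P_{>4}/\Phi^3F$, and let $\partial$ be the extension
$$\partial:\quad 0\to\Phi^3F\to P_{>4}\to Q\to0 .$$

Finally, let $J=F/\Phi^2F=\langle x,x^2\rangle$, and let $\pi:J\to S^1$ be the unique nonzero map.

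**Proposition 4.1.** *There is a class $w\in\operatorname{Ext}^4_{\mathcal U}(J,Q)$ with the following property. If $k\ge0$ and $z\in\operatorname{Ext}^s_{\mathcal A}(S^{-k},J)$ satisfies $\pi z\ne0$, then*
$$\beta\,\gamma\,\partial\,w\,z\ne0\quad\text{in }\operatorname{Ext}^{s+7}_{\mathcal A}(S^{-k},F).$$

*Proof.* Complete the unit of the adjunction to a triangle in the derived category of $\mathcal U$:
$$F\xrightarrow{\eta}L\xrightarrow{p}C\xrightarrow{\delta}F[1].$$
For $g\in\operatorname{Ext}^j_{\mathcal U}(M,F)$, the class $\eta g$ corresponds to $f(g)$ under (2).

Taking $M=F(m)$ in (2) gives $H^j(L)^m=\operatorname{Ext}^j_{\mathcal F}(\Gamma^m,I)$. By (F3), $H^0L$ has the same dimensions as $F$. The map $F(2^h)\to F$ given by $x^{2^h}$ has image $\Phi^hF$, so $f$ does not kill it. Therefore $\eta$ is an isomorphism on $H^0$.

It follows that $H^jC=0$ for $j\le0$ and $H^jC=H^jL$ for $j\ge1$. By (F3), $H^jC$ is concentrated in degrees $\le2$ when $j\le4$. Since $\Phi^2F$ starts in degree $4$, (U1) gives
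$$\operatorname{Ext}^4_{\mathcal U}(\Phi^2F,C)=0.\tag{4}$$

*Construction of $w$.* By (2) and (4), there is $g\in\operatorname{Ext}^4_{\mathcal U}(\Phi^2F,F)$ with $f(g)=e_1$. The modules $F/\Phi^3F$ and $P/P_{>4}$ lie in degrees $\le4$. So (U1) and the injectivity of $P$ give
$$\operatorname{Ext}^4_{\mathcal U}(\Phi^2F,F/\Phi^3F)=0,\qquad
\operatorname{Ext}^4_{\mathcal U}(\Phi^2F,P_{>4})\cong\operatorname{Ext}^3_{\mathcal U}(\Phi^2F,P/P_{>4})=0 .$$
By the first equality, $g$ lifts to $\operatorname{Ext}^4_{\mathcal U}(\Phi^2F,\Phi^3F)$. By the second, the lift has the form $\partial w_0$ with $w_0\in\operatorname{Ext}^3_{\mathcal U}(\Phi^2F,Q)$.

Consider the triangle
$$\Phi^2F\xrightarrow{\iota}F\xrightarrow{c}J\xrightarrow{\tau}\Phi^2F[1].$$
Put $w=w_0\tau$ and $\theta=\beta\gamma\partial w_0\in\operatorname{Ext}^6_{\mathcal U}(\Phi^2F,F)$. By (3), $f(\theta)=e_0e_1\neq0$.

*Detection.* Let $v:F\to L[6]$ correspond to $e_0e_1$ under (2). Then $v\iota=\eta\theta$. Complete this square to a morphism between the two triangles above. This gives $\psi:J\to C[6]$ with
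$$\psi c=pv,\qquad\delta\psi=\theta\tau=\beta\gamma\partial w .$$

The class $pv$ is the nonzero element of $\operatorname{Ext}^6_{\mathcal U}(F,C)=H^6(C)^1$. By (U2), the group of morphisms $C[6]\to S^1$ is the dual of $H^6(C)^1$. So there is $\rho:C[6]\to S^1$ with $\rho\psi c\ne0$, which forces $\rho\psi=\pi$.

Now pass to the derived category of all $\mathcal A$-modules. If $\pi z\ne0$, then $\psi z\ne0$. By Proposition 3.1, composition with $\delta$ is injective on $\operatorname{Ext}^*_{\mathcal A}(S^{-k},C)$. Hence $\beta\gamma\partial wz=\delta\psi z\ne0$. ∎

## 5. Duality and instability

Let $\chi$ be the conjugation of $\mathcal A$, and let $\chi(Sq)=\sum_j\chi(Sq^j)$. For an integer $n\ge1$ and an $\mathcal A$-module $Y$, put
$$Y^\sharp=\Sigma^{2^n-1}\operatorname{Hom}_{\mathbb F}(Y,\mathbb F).$$
Here we take the graded dual, with action $(a\varphi)(y)=\varphi(\chi(a)y)$.

The functor $\sharp$ is exact and contravariant. The natural map $Y\to Y^{\sharp\sharp}$ is an isomorphism for finite $Y$. Hence $\sharp$ is injective on $\operatorname{Ext}_{\mathcal A}$ groups between finite modules.

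Call $Y$ **$n$-small** if $Y^\sharp$ is unstable. This means that $\chi(Sq^j)y=0$ whenever $|y|+2j\ge2^n$. Equivalently:

> If $y$ has degree $e$ and $\chi(Sq)y$ has a nonzero component in degree $e'$, then $2e'<2^n+e$.

Submodules and quotients of $n$-small modules are $n$-small. Also,
$$\text{a module concentrated in degrees }[a,a']\text{ is }n\text{-small if }2a'<2^n+a.\tag{5}$$

**Lemma 5.1.** *There is an isomorphism $(H/x^{2^n})^\sharp\cong H/x^{2^n}$ sending the dual of $x^m$ to $x^{2^n-1-m}$. In particular, $H/x^{2^n}$ is $n$-small.*

*Proof.* For $0<j<2^n$, the coefficient $\binom{2^n-1-j}{j}$ is even. So taking the coefficient of $x^{2^n-1}$ is an $\mathcal A$-linear map $H/x^{2^n}\to S^{2^n-1}$. Its composite with multiplication is a perfect $\mathcal A$-linear pairing. ∎

The next proposition is the key step. It replaces the obvious representative of $\gamma\partial$ by one that has an $n$-small truncation.

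**Proposition 5.2.** *Let $n\ge5$ and $q=2^{n-1}$. Put $\bar\Lambda=\Lambda/\Lambda_{>2^n-1}$ and $\bar Q=Q/Q_{>q}$. There is a class $\bar\varepsilon\in\operatorname{Ext}^2_{\mathcal A}(\bar Q,\bar\Lambda)$, represented by an exact sequence of $n$-small modules, such that $\bar\varepsilon$ and $\gamma\partial$ have the same image in $\operatorname{Ext}^2_{\mathcal A}(Q,\bar\Lambda)$.*

*Proof.* Let $G=P\otimes\Phi^2F$. Write $u$ for the variable of the first factor, so that $G$ has basis $u^kx^{2^i}$ with $k\ge1$ and $i\ge2$. Let $\mu:G\to P_{>4}$ be the surjection $u^kx^{2^i}\mapsto x^{k+2^i}$, and let $K=\ker\mu$.

We have $\Delta\subset G$, $\;K\cap\Delta=\Lambda$ and $\mu\Delta=\Phi^3F$. So there is an exact sequence
$$\varepsilon:\quad0\to\Lambda\to K\to G/\Delta\to Q\to0 .$$
The class $\gamma\partial$ is represented by $0\to\Lambda\to\Delta\to G/K\to Q\to0$. Both sequences receive a map from
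$$0\to\Lambda\to K\oplus\Delta\to G\to Q\to0$$
that is the identity on the ends. Hence $\varepsilon$ represents $\gamma\partial$.

*Truncation.* Let $R\subset G$ be the submodule spanned by the $u^kx^{2^i}$ with $k>q$ or $2^i\ge q$. Then $\mu R=P_{>q}$. The quotient $\bar G=G/R$ has basis
$$u^kx^{2^i},\qquad1\le k\le q,\quad4\le2^i\le q/2.$$
Let $\bar K$ be the kernel of the induced surjection $\bar\mu:\bar G\to P_{>4}/P_{>q}$, and let $\bar\Delta$ be the image of $\Delta$ in $\bar G$.

Consider a basis element $u^{2^i}x^{2^j}+u^{2^j}x^{2^i}$ of $\Lambda$, with $i<j$. In $\bar G$, both terms survive if $2^j<q$. The element becomes $u^qx^{2^i}$ if $2^j=q$, and it becomes zero if $2^j>q$. So the image of $\Lambda$ is $\bar\Lambda$, and this image contains the submodule
$$E=\langle u^qx^{2^i}:4\le2^i\le q/2\rangle.$$

The module $\bar\Delta$ is spanned by $\bar\Lambda$ and the $u^{2^i}x^{2^i}$ with $4\le2^i\le q/2$. The map $\bar\mu$ sends the latter to the linearly independent elements $x^8,x^{16},\dots,x^q$. Therefore $\varepsilon$ maps to an exact sequence
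$$\bar\varepsilon:\quad0\to\bar\Lambda\to\bar K\to\bar G/\bar\Delta\to\bar Q\to0,$$
by the projections on the ends. It remains to prove that $\bar G/E$ and $\bar K$ are $n$-small.

*The module $\bar G/E$.* Let $y\in\bar G$ have degree $e$, and suppose that $u^lx^{2^j}$ occurs in $\chi(Sq)y$ with $l<q$. Then $u^l$ occurs in $\chi(Sq)u^k$ for some monomial $u^kx^{2^i}$ of $y$. Lemma 5.1 for $n-1$ gives $2l<q+k$. Since $2^{j+1}\le q$ and $k<e$, we obtain
$$2(l+2^j)<2^n+e.\tag{6}$$
So $\bar G/E$ is $n$-small, and so are its quotients $\bar G/\bar\Delta$ and $\bar Q$.

*The module $\bar K$.* Now let $y\in\bar K$ have degree $e$. We must prove (6) also for the monomials $u^qx^{2^j}$ occurring in $\chi(Sq)y$. For these, (6) says that $2^{j+1}<e$. This is automatic if $e>q$.

Suppose that $e\le q$, and write
$$y=\sum_{4\le 2^i<e}c_i\,u^{e-2^i}x^{2^i}.$$
The condition $\bar\mu y=0$ says that $\sum_ic_i=0$.

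For $1\le k\le q$, Lemma 5.1 identifies the coefficient of $u^q$ in $\chi(Sq^{q-k})u^k$ with the coefficient of $x^{2q-1-k}$ in $Sq^{q-k}x^{q-1}$. This is $\binom{q-1}{q-k}$, which is odd. Also $\chi(Sq)x^{2^i}=\sum_{j\ge i}x^{2^j}$. So the coefficient of $u^qx^{2^j}$ in $\chi(Sq)y$ is
$$\sum_{i\le j}c_i=\sum_{i>j}c_i .$$
If this is nonzero, then $c_i\ne0$ for some $i>j$, and therefore $2^{j+1}\le2^i<e$. Thus $\bar K$ is $n$-small, and so is its submodule $\bar\Lambda$. ∎

## 6. Proofs of the main results

### Proof of Theorem A

Let $X=X_b$. We may assume that $Z^{s,t}\ne0$, so that $s\ge1$ and $t\ge2$.

Identify $\operatorname{Ext}^{s,t}_{\mathcal A}(\mathbb F,\mathbb F)$ with $\operatorname{Ext}^s_{\mathcal A}(S^{1-t},S^1)$. The extension $0\to S^2\to J\xrightarrow{\pi}S^1\to0$ represents $h_0$. So we can choose a finite-dimensional subspace
$$W\subset\operatorname{Ext}^s_{\mathcal A}(S^{1-t},J)$$
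that $\pi$ maps isomorphically onto $Z^{s,t}$. By Proposition 4.1, the linear map $z\mapsto\beta\gamma\partial wz$ is injective on $W$.

*Step 1. Choice of $n$.*

Let $C_\bullet$ be a free $\mathcal A$-resolution of $S^{1-t}$ of finite type. Then $\operatorname{Hom}_{\mathcal A}(C_\bullet,F)$ is the inverse limit of the complexes $\operatorname{Hom}_{\mathcal A}(C_\bullet,F/\Phi^nF)$, whose terms are finite-dimensional. Hence
$$\operatorname{Ext}^{*}_{\mathcal A}(S^{1-t},F)=\varprojlim_n\operatorname{Ext}^{*}_{\mathcal A}(S^{1-t},F/\Phi^nF).$$
So, for all large $n$, the map
$$W\to\operatorname{Ext}^{s+7}_{\mathcal A}(S^{1-t},F/\Phi^nF)\tag{7}$$
sending $z$ to the image of $\beta\gamma\partial wz$ is injective. Fix any such $n$ with $n\ge5$ and $2^{n-2}\ge t$, and put $q=2^{n-1}$. Note that $(S^{1-t})^\sharp=S^T$.

*Step 2. Small representatives.*

Represent $z\in W$ by an exact sequence of $\mathcal A$-modules. Pass to the submodules in degrees $\ge1-t$, and then divide out the degrees $>2$. This changes neither the ends nor the class. By (5), the resulting modules are $n$-small.

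Similarly, represent $w$ by an exact sequence of unstable modules and keep only the degrees in $[1,q]$. By (5), the result is a sequence of $n$-small modules. It represents the image $\bar w\in\operatorname{Ext}^4_{\mathcal A}(J,\bar Q)$ of $w$.

Splice these sequences with the sequence $\bar\varepsilon$ of Proposition 5.2. This represents
$$\bar\varepsilon\bar wz\in\operatorname{Ext}_{\mathcal A}^{s+6}(S^{1-t},\bar\Lambda)$$
by an exact sequence of $n$-small modules.

Let
$$\bar\beta_b:\quad0\to\Phi^bF/\Phi^nF\to\bar N_b\to\bar\Lambda_b\to0$$
be the quotient of $\beta_b$ by the degrees $\ge2^n$. Its terms are subquotients of $H/x^{2^n}$, so they are $n$-small. Let
$$\xi(z)\in\operatorname{Ext}_{\mathcal A}^{s+6}(S^{1-t},\bar\Lambda_b)$$
be the image of $\bar\varepsilon\bar wz$ under $\bar\Lambda\subset\bar\Lambda_b$. It has two properties.

- **(a)** The class $\xi(z)^\sharp\in\operatorname{Ext}^{s+6}_{\mathcal A}(\bar\Lambda_b^\sharp,S^T)$ comes from $\operatorname{Ext}_{\mathcal U}$. Indeed, it is the composite of a map of unstable modules with an exact sequence of unstable modules.
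- **(b)** The linear map $z\mapsto\bar\beta_b\,\xi(z)$ is injective on $W$. Indeed, by Proposition 5.2, composing it with $\Phi^bF/\Phi^nF\subset F/\Phi^nF$ gives the map (7).

*Step 3. Dualization.*

By Lemma 5.1, the dual of the submodule $\mathbb F[x^{2^b}]/x^{2^n}$ of $H/x^{2^n}$ is the quotient of $H/x^{2^n}$ with basis the $x^m$ such that $m\equiv-1\pmod{2^b}$. Moreover $\alpha(2^n-1-m)=n-\alpha(m)$. So $\bar\beta_b^\sharp$ is the quotient, by the degrees $\ge2^n$, of the extension
$$\kappa:\quad0\to\operatorname{gr}_{n-2}X\to M_{n-1}X/M_{n-3}X\to\operatorname{gr}_{n-1}X\to0 .$$
Write
$$p':\operatorname{gr}_{n-2}X\to\bar\Lambda_b^\sharp,\qquad p'':\operatorname{gr}_{n-1}X\to(\Phi^bF/\Phi^nF)^\sharp$$
for the projections. Then $p'\kappa=\bar\beta_b^\sharp\,p''$.

By (a), there is a class $y(z)\in\operatorname{Ext}^{s+6,T}_{\mathcal U}(\operatorname{gr}_{n-2}X)$ whose image in $\operatorname{Ext}_{\mathcal A}$ is $\xi(z)^\sharp p'$. The image in $\operatorname{Ext}_{\mathcal A}$ of $d\,y(z)=y(z)\kappa$ is then
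$$\xi(z)^\sharp\,\bar\beta_b^\sharp\,p''=\big(\bar\beta_b\,\xi(z)\big)^\sharp\,p''.\tag{8}$$

The least $m\ge2^n$ with $\alpha(m)=n-1$ is $2^n+2^{n-2}-1$, which exceeds $T$. Thus $\operatorname{Ext}^*_{\mathcal A}(\ker p'',S^T)=0$, and composition with $p''$ is injective on $\operatorname{Ext}^*_{\mathcal A}(-,S^T)$.

Together with (b) and the injectivity of $\sharp$, this shows that (8) is an injective linear function of $z\in W$. Therefore
$$\operatorname{rank}d\ge\dim W=\dim Z^{s,t}.$$

*Step 4. Counting dimensions.*

The module $X/M_kX$ vanishes below degree $2^{k+1}-1$. So in internal degree $T$ the filtration gives a spectral sequence with finitely many columns,
$$E_1=\bigoplus_k\operatorname{Ext}^{*,T}_{\mathcal U}(\operatorname{gr}_kX)\Longrightarrow\operatorname{Ext}^{*,T}_{\mathcal U}(X).$$
Its terms are finite-dimensional, and $d$ is a component of its first differential. In each of the homological degrees $s+6$ and $s+7$, the total dimension therefore drops by at least $\operatorname{rank}d$. ∎

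### Proof of Corollary B

(1) Apply Theorem A to $h_1\in Z^{1,2}$.

(2) For $k\geq0$, the Adams periodicity classes $P^kh_1$ and $h_1^2P^kh_1$ are nonzero and are killed by $h_0$ [A]. They have homological degrees $4k+1$ and $4k+3$. So Theorem A gives infinitely many failures in each of the homological degrees $4k+7$, $4k+8$, $4k+9$ and $4k+10$.

(3) Burklund [B] proved that the rank of $\bigoplus_{t-s\le m}\operatorname{Ext}^{s,t}_{\mathcal A}(\mathbb F,\mathbb F)$ as an $\mathbb F[h_0]$-module grows as $\exp\Theta((\log m)^3)$. In particular, the total dimension in the range $0<t-s\le m$ grows faster than any polynomial in $m$.

By Adams's vanishing line [A], the groups in this range vanish for $s>m$. So they occupy $O(m^2)$ bidegrees and are killed by $h_0^m$. If $\dim Z^{s,t}$ were bounded, their total dimension would be $O(m^3)$, a contradiction. Hence $\dim Z^{s,t}$ is unbounded, and Theorem A applies. ∎
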